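# Edges and Cusps of the Lee–Yang Density on Tree-Like Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ferromagnetic Ising model on graphs that are periodic under a non-abelian free group. The graph may contain cycles, and the couplings may have any finite range. We prove that at every temperature the limiting distribution of Lee–Yang zeros has a $1/3$-Hölder continuous density. The density is analytic except at finitely many points, and each of these is a square root edge or a cube root cusp. For Cayley graphs of free groups with arbitrary generators we determine its shape at all temperatures. The main step is a stability analysis of a fixed point equation for multivariate stable polynomials.

**AMS Subject Classification (2020):** 82B20, 82B27, 30C15, 32H50.

## 1 Introduction

Lee and Yang proposed to understand phase transitions through the complex zeros of the partition function. For the Ising ferromagnet on a finite graph $H$,

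$$Z_H=\sum_{\sigma\in\{\pm1\}^H}\exp\Big(\beta\sum_{vv'}J_{vv'}\sigma_v\sigma_{v'}+h\sum_v\sigma_v\Big),\qquad J_{vv'}>0,$$

they proved that all zeros in the variable $z=e^{-2h}$ lie on the unit circle [19]. Describing the limiting distribution of these zeros is a classical problem. The picture expected on $\mathbb Z^d$, $d\ge2$, is recorded in [10, Section 1.3]. There should be a density that is positive on the whole circle at low temperature. At the critical temperature a single gap should open around $z=1$. At the ends of the gap the density should follow a power law, the *Yang–Lee edge singularity* [17]. Fisher [14] predicted that its exponent is universal and equals $1/2$ above six dimensions.

Parts of this picture have been established in special cases. The chain is explicitly solvable and has edge exponent $-1/2$ [19]. On $\mathbb Z^d$, a $C^2$ density at very low temperature was obtained in [7]. Global descriptions exist for the complete graph [16] and the diamond hierarchical lattice [8]. For the regular Bethe lattice, which is the local limit of random regular graphs, the problem reduces to the fixed points of one Blaschke product. This map was analyzed in [10, 21]. Finite Cayley trees behave differently, because their boundary dominates, and their limiting measure is not absolutely continuous [10].

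In this paper we prove universality of the singularities within a class of infinite-dimensional lattices that is closed under changes of the microscopic structure. We allow every graph that is periodic under a free group of rank at least two. Examples are universal covers of finite graphs with at least two independent cycles, Bethe lattices with couplings of any finite range, products of a regular tree of degree at least three with a finite connected graph, and all Cayley graphs of virtually free groups that are not virtually cyclic. On all of them the Yang–Lee edge exponent is $1/2$, and the only other singularity is a cusp with exponent $1/3$. On Cayley graphs of free groups the whole picture described above holds. Our method needs finite separating sets and does not apply to $\mathbb Z^d$.

We now describe the proof. A branch of the graph is attached to the rest along a finite set of spins. It acts on them through a multi-affine polynomial without zeros in the unit polydisc. These polynomials solve a *cavity equation*

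$$A=\Phi_h(A),\tag{1.1}$$

whose dimension is exponential in the size of the separating sets. For $\operatorname{Re}h>0$ the map $\Phi_h$ is a contraction. The zeros, however, are governed by $\operatorname{Re}h=0$, where the contraction is lost. We analyze this regime in three steps.

First, a boundary value of the solution is either strictly stable or has an exact reflection symmetry. In the second case the linearization of (1.1) preserves a cone, which we construct from the motion of the zeros on the torus. The Perron–Frobenius theorem then leaves at most one unstable direction.

Second, a pole of the magnetization would force the Perron–Frobenius eigenvalue to be at least the branching number, whereas it is at most one. Together with the maximum principle, the absence of poles also gives stability wherever the density is positive.

Third, along the unstable direction (1.1) reduces to a scalar equation $u^p\approx\text{const}\cdot\omega$, where $\omega$ is the displacement of the field. For $p\ge4$ this equation has two admissible roots, which contradicts uniqueness for $\operatorname{Re}h>0$.

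Several of these tools have precedents. The algebra of stable polynomials is due to Asano and Ruelle [4, 22]. The cavity method for real fields on locally tree-like graphs was justified in [11]. Finite systems of equations on free and virtually free groups were used for random walks [18] and percolation [23]. For the Dyson equations of random matrix theory, uniqueness comes from the Earle–Hamilton theorem [15], stability from Perron–Frobenius theory for cone preserving operators [1, 2], and the singularities are again square and cube roots [1, 3]. We use the first two devices. In those works the cubic term is controlled through the quadratic form of the equation, which (1.1) does not have. Our third step replaces this computation and is related to the boundary Schwarz lemma [9]. Our formula for the band masses follows the approach to gap labelling on trees in [5].

Section 2 states the results on the cavity equation and on the zeros. Section 3 derives the latter from the former. Section 4 analyzes the cavity equation, and Section 5 treats Cayley graphs. The appendix proves two general lemmas on stable polynomials.

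## 2 Main results

Let $G=(V,E)$ be a connected, locally finite graph with couplings $J_e>0$, and let $\beta>0$. We make two assumptions.

**A1** *Periodicity:* A group $\Gamma$ acts on $G$ by automorphisms that preserve the couplings. The action on $V$ is free and has finitely many orbits.

**A2** *Branching:* $\Gamma$ is a free group of rank $r\ge2$.

Virtually free groups are covered by passing to a free subgroup of finite index. Let $W$ be a set of representatives of the vertex orbits and put $q=|W|$. We write $\mathbb D$, $\mathbb T$, $\mathbb H$ for the unit disc, the unit circle and the upper half plane, and we parametrize the field by

$$h=-i\zeta,\qquad z=e^{2i\zeta},\qquad \zeta\in\mathbb H .$$

Consider a finite ferromagnet, possibly with some spins frozen to $+1$. By the Lee–Yang theorem, the magnetization at a vertex $v$ is holomorphic in $z\in\mathbb D$ and has non-negative real part. It equals $1$ at $z=0$. By the expansion in connected sets of minus spins, its $k$-th Taylor coefficient depends only on the ball of radius $k$ around $v$. Hence the magnetizations converge along any exhaustion of $G$, with free or plus boundary conditions, to a common limit $m_v(\zeta)$. We set $m=q^{-1}\sum_{w\in W}m_w$.

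### 2.1 The cavity equation

A *weight* on a finite set $S$ is a function $A:\{\pm1\}^S\to\mathbb C$. We associate with it

$$\widehat A(x)=\sum_\sigma A(\sigma)\prod_{v:\,\sigma_v=-1}x_v,\qquad Z_A(\theta)=\sum_\sigma A(\sigma)e^{-i\theta\cdot\sigma}=e^{-i\sum_v\theta_v}\widehat A(e^{2i\theta}),$$

and its total mass $\langle A\rangle=\sum_\sigma A(\sigma)$. The weight is *stable* if $\widehat A\ne0$ on $\mathbb D^S$, and *strictly stable* if $\widehat A\ne0$ on $\overline{\mathbb D}{}^S$. It is *real* if $A(-\sigma)=\overline{A(\sigma)}$, or equivalently if $Z_A$ is real on $\mathbb R^S$. A product of weights is a weight on the union of their sets. The *marginal* $\operatorname{Tr}_SA$ is obtained by summing over the spins outside $S$. The group $\Gamma$ translates weights on subsets of $V$.

Let $\mathcal G$ consist of $r$ free generators and their inverses, and fix $o\in W$. Choose a finite connected subgraph $Y\subset G$ that contains $W$, the vertices $so$ for $s\in\mathcal G$, and an edge from every orbit. Let $n_e$ be the number of edges of $Y$ in the orbit of $e$. Define the weight

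$$K_\zeta(\sigma)=\exp\Big(\beta\sum_{e=vv'\in Y}\frac{J_e}{n_e}\sigma_v\sigma_{v'}-i\zeta\sum_{w\in W}\sigma_w\Big)$$

on $Y$. Since $\Gamma$ has no torsion, it acts freely on the edges. The formal product of all translates $gK_\zeta$ is therefore the Gibbs weight of $G$.

For $g\ne1$ let $\Gamma_g$ be the set of reduced words that begin with $g$. Put

$$S_g=\Gamma_gY\cap(\Gamma\setminus\Gamma_g)Y .$$

This set is finite, because distant translates of $Y$ are disjoint. For $s\in\mathcal G$ we have $so\in S_s\cap Y$. The identity $s^{-1}\Gamma_s=\Gamma\setminus\Gamma_{s^{-1}}$ gives $S_s=sS_{s^{-1}}$. Moreover $S_s\subset Y\cup\bigcup_{t\ne s}S_t$. For a tuple $A=(A_s)_{s\in\mathcal G}$ of weights on the sets $S_s$ we can thus define

$$\Psi_s(\zeta,A)=s\operatorname{Tr}_{S_{s^{-1}}}\Big(K_\zeta\prod_{t\ne s^{-1}}A_t\Big).\tag{2.1}$$

We identify tuples whose components differ by non-zero scalars, and write $\Phi_\zeta$ for the map induced by (2.1). The *cavity equation* is $A=\Phi_\zeta(A)$. Let $\mathcal D$ be the set of tuples of strictly stable weights, normalized by $A_s(+,\dots,+)=1$. We call a tuple *real* if every component is a multiple of a real weight. Finally, put

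$$\mathcal Z(\zeta,A)=\Big\langle K_\zeta\prod_sA_s\Big\rangle,\qquad \mathfrak m_w(\zeta,A)=\frac{\langle\sigma_wK_\zeta\prod_sA_s\rangle}{\mathcal Z(\zeta,A)} .$$

By (2.1), for every $s\in\mathcal G$,

$$\mathcal Z(\zeta,A)=\big\langle A_s\cdot s\Psi_{s^{-1}}(\zeta,A)\big\rangle .\tag{2.2}$$

**Proposition 2.1 (Solution).** *For $\zeta\in\mathbb H$ the cavity equation has a unique solution $A(\zeta)\in\mathcal D$. It depends holomorphically on $\zeta$ and attracts every orbit of $\Phi_\zeta$ in $\mathcal D$. The derivative of $\Phi_\zeta$ at $A(\zeta)$ has spectral radius less than one. Moreover $m_w(\zeta)=\mathfrak m_w(\zeta,A(\zeta))$.*

**Theorem 2.2 (Stability up to the boundary).** *The solution extends continuously to $\overline{\mathbb H}$, where it solves the cavity equation and satisfies $\mathcal Z(\zeta,A(\zeta))\ne0$. Each $\tau\in\mathbb R$ is of exactly one of the following types.*

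*(a) $A(\tau)\in\mathcal D$. The functions $m_w$ extend holomorphically across $\tau$, and $\operatorname{Re}m_w(\tau)>0$.*

*(b) $A(\tau)$ is real. The functions $m_w$ extend holomorphically across $\tau$ and are purely imaginary on the real axis near $\tau$.*

*(c) $A(\tau)$ is real. There are holomorphic functions $\psi$ and $f_w$ near $0$, real on the real axis, with $f_w'(0)>0$ and*

$$\psi(u)=\gamma u^p(1+O(u)),\qquad\text{where either } p=2,\ \gamma\ne0,\ \text{ or }\ p=3,\ \gamma<0 .$$

*For small $\omega\in\mathbb H$ the equation $\psi(u)=\omega$ has exactly one small root $u(\omega)\in\mathbb H$, and $im_w(\tau+\omega)=f_w(u(\omega))$.*

*The pairs $(\beta,\tau)$ of type (a) form an open set, and so do those of type (b).*

### 2.2 Lee–Yang zeros

Let $H_n$ be finite graphs with couplings that *converge locally* to $G$. This means that, for every $R$, the $R$-ball around a uniform vertex of $H_n$, with its couplings, converges in distribution to the $R$-ball around a uniform element of $W$. Examples are the quotients of $G$ by a decreasing sequence of normal subgroups of finite index with trivial intersection.

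Let $\mu_n$ be the empirical distribution of the Lee–Yang zeros of $H_n$. The average magnetization of $H_n$ equals $\int\frac{x+z}{x-z}\,\mu_n(dx)$. By the locality of the Taylor coefficients, $\mu_n$ converges weakly to the probability measure $\mu$ on $\mathbb T$ determined by

$$m=\int_{\mathbb T}\frac{x+z}{x-z}\,\mu(dx).\tag{2.3}$$

We view $\mu$ as a measure on $\mathbb R/\pi\mathbb Z$ through $x=e^{2i\tau}$. It is invariant under $\tau\mapsto-\tau$.

**Theorem 2.3 (Universality of singularities).** *Assume A1 and A2. For every $\beta>0$ the measure $\mu$ has a $1/3$-Hölder continuous density $\rho$. At each point $\tau$ exactly one of the following holds, with a constant $c>0$ depending on the point.*

- Bulk: *$\rho$ is positive and real analytic near $\tau$.*
- Gap: *$\rho$ vanishes near $\tau$.*
- Edge: *for one choice of sign and small $\omega>0$, $\ \rho(\tau\pm\omega)=c\,\omega^{1/2}+O(\omega^{3/2})$ and $\rho(\tau\mp\omega)=0$.*
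- Cusp: *$\rho(\tau+\omega)=c\,|\omega|^{1/3}+O(|\omega|^{2/3})$ as $\omega\to0$.*

Assumption A2 cannot be dropped, as the chain shows. The next result bounds the number of singular points.

**Theorem 2.4 (Band masses).** *If $\rho(\tau)=0$, then $q\int_0^\tau\rho\in\mathbb Z$. In particular, the set $\{\rho>0\}\subset\mathbb R/\pi\mathbb Z$ has at most $q$ components, and there are at most $2q$ edges and cusps.*

The spontaneous magnetization is $m^*(\beta)=\lim_{h\downarrow0}m=\pi\rho(0)$. It is non-decreasing in $\beta$ by Griffiths' inequality. Put $\beta_c=\sup\{\beta:m^*(\beta)=0\}$. Since $G$ is nonamenable and has bounded degree, $0<\beta_c<\infty$; see [20].

**Corollary 2.5 (Critical cusp).** *At $\beta=\beta_c$ the point $\tau=0$ is a cusp.*

**Corollary 2.6 (Cayley graphs).** *Let $G$ be the Cayley graph of a free group of rank $r\ge2$ with respect to any finite generating set, with any invariant positive couplings.*

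*(i) For $\beta>\beta_c$ the density is positive and real analytic on the whole circle.*

*(ii) For $\beta=\beta_c$ it is positive and real analytic except for a cusp at $\tau=0$.*

*(iii) For $\beta<\beta_c$ it vanishes exactly on an interval $[-\tau_e,\tau_e]$ with $0<\tau_e<\pi/2$. It is real analytic outside this interval and has square root edges at $\pm\tau_e$. The function $\tau_e(\beta)$ is continuous, and $\tau_e=(c+o(1))(\beta_c-\beta)^{3/2}$ as $\beta\uparrow\beta_c$, for some $c>0$.*

## 3 The density of zeros

In this section we take Proposition 2.1 and Theorem 2.2 as given.

**Proof of Theorem 2.3.** The function $m$ is continuous on $\overline{\mathbb H}$, and by (2.3) its real part is the Poisson integral of $\mu$. Hence $\mu$ has the density $\rho=\pi^{-1}\operatorname{Re}m$. Types (a) and (b) of Theorem 2.2 are bulk and gap points.

In type (c) we have $\pi\rho(\tau+\omega)=\operatorname{Im}f(u(\omega))$, where $f=q^{-1}\sum_wf_w$ and $f'(0)>0$. If $p=2$, then $f(u(\omega))$ is a power series with real coefficients in the root $(\omega/\gamma)^{1/2}\in\overline{\mathbb H}$. This root is real on one side of $\omega=0$ and imaginary on the other, so $\tau$ is an edge. If $p=3$, then $u(\omega)$ is a power series in the principal root $\omega^{1/3}$, with

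$$u(\omega)=|\gamma|^{-1/3}e^{i\pi/3}\omega^{1/3}+O(|\omega|^{2/3}).\tag{3.1}$$

For real $\omega$ of either sign the leading term has imaginary part $\frac{\sqrt3}2|\omega/\gamma|^{1/3}$, so $\tau$ is a cusp. These local expansions and the compactness of the circle give the Hölder continuity. ∎

**Proof of Theorem 2.4.** Put $\mathcal P_s(A)=\langle A_s\cdot sA_{s^{-1}}\rangle=\mathcal P_{s^{-1}}(A)$ and

$$\mathcal B(\zeta,A)=\mathcal Z(\zeta,A)\Big/\prod_s\mathcal P_s(A),$$

where the product runs over the $r$ free generators. This ratio does not change when a component of $A$ is rescaled.

At a solution, $\Psi_{s^{-1}}$ is a multiple of $A_{s^{-1}}$. By (2.2), $\mathcal Z$ and $\mathcal P_s$ are then proportional as linear functions of $A_s$. It follows that $\mathcal P_s\ne0$ and that $\mathcal B$ is stationary in $A$. Therefore $\mathcal B(\zeta):=\mathcal B(\zeta,A(\zeta))$ is continuous and non-zero on $\overline{\mathbb H}$, and

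$$\frac{d}{d\zeta}\log\mathcal B(\zeta)=\frac{\partial_\zeta\mathcal Z}{\mathcal Z}=-iq\,m(\zeta),\qquad\zeta\in\mathbb H .$$

For imaginary $\zeta$ the map $\Phi_\zeta$ preserves non-negative weights. Iterating it from the indicators of the all-plus configurations shows that $A(\zeta)$ is non-negative. Hence $\mathcal B(0)>0$ and

$$\arg\mathcal B(\tau)=-\pi q\int_0^\tau\rho .$$

If $\rho(\tau)=0$, then $A(\tau)$ is real. The weight $K_\tau$ is also real, and a real weight has real total mass. So $\mathcal B(\tau)\in\mathbb R$, which proves the claim. ∎

**Proof of Corollary 2.5.** Types (a) and (b) are open conditions. If $(\beta_c,0)$ were of type (a), then $m^*>0$ slightly below $\beta_c$. If it were of type (b), then $m^*=0$ slightly above $\beta_c$. Both contradict the definition of $\beta_c$. Since $\rho$ is even, $0$ is not an edge. ∎

## 4 The cavity equation

### 4.1 The solution

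We use the following standard facts. A product of stable weights is stable, and a stable weight satisfies $|A(\sigma)|\le|A(+,\dots,+)|$ [22, Proposition 2]. The weights $e^{J\sigma_v\sigma_{v'}}$ with $J\ge0$ and $e^{-i\zeta\sigma_v}$ with $\zeta\in\overline{\mathbb H}$ are stable. By Hurwitz' theorem, a limit of stable weights is stable or zero. The same holds for the result of fixing some variables of $\widehat A$ in $\overline{\mathbb D}$, and in particular for marginals.

We need a class of weights that remembers the connectivity of the graph.

**Definition 4.1.** A weight $A$ on a non-empty set $S$ is *connected* if

$$A=\operatorname{Tr}_S\Big(B\prod_{vv'\in E'}e^{J'_{vv'}\sigma_v\sigma_{v'}}\Big),\tag{4.1}$$

where $(U,E')$ is a finite connected graph with $U\supset S$, the couplings $J'$ are positive, and $B$ is a stable weight on $U$.

**Lemma 4.2 (Dichotomy).**

*(i) If $A$ is connected, then $\widehat A$ has no zero in $\overline{\mathbb D}{}^S\setminus\mathbb T^S$. Moreover, $A$ is either strictly stable or a multiple of a real weight, but not both.*

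*(ii) Strictly stable weights are connected, and so are marginals of connected weights on non-empty sets. The product of two connected weights on intersecting sets is connected. It is strictly stable if one of the factors is.*

*(iii) For fixed $S$, $U$, $E'$, $J'$, the weights (4.1) with $A(+,\dots,+)=1$ form a compact set.*

The proof is given in the appendix. The weight $K_\zeta$ is connected for $\zeta\in\overline{\mathbb H}$ and strictly stable for $\zeta\in\mathbb H$. Each $S_t$ meets $Y$. So if $\zeta\in\overline{\mathbb H}$ and all $A_t$ are connected, then all $\Psi_s(\zeta,A)$ are connected. In particular they do not vanish at the all-plus configuration, and $\Phi$ is holomorphic near $(\zeta,A)$. Also $\Phi_\zeta(\mathcal D)\subset\mathcal D$. For $A\in\mathcal D$ the marginal of $K_\zeta\prod_sA_s$ on $\{w\}$ is strictly stable. Its polynomial is a multiple of $1+\xi x_w$ with $|\xi|<1$, so

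$$\mathcal Z(\zeta,A)\ne0,\qquad\operatorname{Re}\mathfrak m_w(\zeta,A)=\operatorname{Re}\frac{1-\xi}{1+\xi}>0\qquad(\zeta\in\overline{\mathbb H},\ A\in\mathcal D).\tag{4.2}$$

We next write down the iterates. For a reduced word $g=g't$ with $t\in\mathcal G$, put $A_g=g'A_t$. This is a weight on $S_g=g'S_t$. A spin of $\Gamma_gY$ outside $S_g$ belongs to no translate $g''Y$ with $g''\notin\Gamma_g$. Hence induction on $k$ gives

$$\Psi^k_s(\zeta,A)=\operatorname{Tr}_{S_s}\Big(\prod_{g\in\Gamma_s,\ |g|\le k}gK_\zeta\prod_{g\in\Gamma_s,\ |g|=k+1}A_g\Big).\tag{4.3}$$

We call the words in the second product *leaves*. Fix $n\ge2$ such that $gY\cap Y=\emptyset$ whenever $|g|>n$. For $k\ge n$ the following hold.

- **(P1)** The connected graph $U_{s,k}=\bigcup_{g\in\Gamma_s,\,|g|\le k}gY$ contains $S_s$.
- **(P2)** $S_g\cap S_s=\emptyset$ for every leaf $g$.
- **(P3)** Every $t\in\mathcal G$ is the last letter of some leaf.

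Let $\mathcal N$ be the closure of $\bigcup_{\zeta\in\overline{\mathbb H}}\Phi^n_\zeta(\mathcal D)$. In (4.3) with $k=n$, sum first over the spins outside $U_{s,n}$. By (P1), the result has the form (4.1), with a graph and couplings that do not depend on $\zeta$ or $A$. Lemma 4.2(iii) shows that $\mathcal N$ is compact and consists of tuples of connected weights.

By (P3) and Lemma 4.2, a fixed point in $\mathcal N$ with one strictly stable component has only strictly stable components. Thus, for $\tau\in\mathbb R$,

$$\text{every fixed point of }\Phi_\tau\text{ in }\mathcal N\text{ either lies in }\mathcal D\text{ or is real.}\tag{4.4}$$

**Proof of Proposition 2.1.** The set $\mathcal D$ is open and bounded. It is connected, as the deformation $\widehat A_s(\varepsilon x)$, $\varepsilon\in[0,1]$, shows. For $\zeta\in\mathbb H$ the set $\Phi_\zeta^{n+1}(\mathcal D)$ lies in $\Phi_\zeta(\mathcal N)$, which is a compact subset of $\mathcal D$.

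By the Earle–Hamilton theorem [13], a holomorphic self-map of a bounded domain with relatively compact image has a unique fixed point, and this point attracts all orbits. We apply this to $\Phi_\zeta^{n+1}$ and obtain $A(\zeta)$. The iterates of $\Phi_\zeta$ converge locally uniformly to a constant, so the derivative at $A(\zeta)$ has spectral radius less than one. The implicit function theorem gives holomorphy in $\zeta$.

Let $A^{(0)}\in\mathcal D$ consist of the indicators of the all-plus configurations. By (4.3), $\mathfrak m_w(\zeta,\Phi_\zeta^k(A^{(0)}))$ is a magnetization in the system formed by the translates $gY$ with $|g|\le k$, in which the sets $S_g$ with $|g|=k+1$ are frozen to $+1$. The spins that are not frozen have their full couplings and field, and they exhaust $V$ as $k\to\infty$. The limit is therefore $m_w(\zeta)$. ∎

### 4.2 Stability

We first describe the perturbations of a real weight that make it strictly stable. Let $\mathcal R(S)$ be the real vector space of real weights on $S$. Its complexification is the space of all weights. Define $DA(\sigma)=-i\big(\sum_v\sigma_v\big)A(\sigma)$, so that $Z_{DA}=\sum_v\partial_vZ_A$. For a real connected weight $A$ put

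$$\mathcal C(A)=\Big\{X\in\mathcal R(S):\ \frac{Z_X(\theta)}{Z_{DA}(\theta)}\ge0\ \text{ for all }\theta\in\mathbb R^S\text{ with }Z_A(\theta)=0\Big\}.$$

Part (i) of the next lemma shows that the denominator does not vanish.

**Lemma 4.3 (Positivity).** *Let $A$ be a real connected weight on $S$.*

*(i) At every real zero of $Z_A$, the derivatives $\partial_vZ_A$, $v\in S$, are non-zero and have a common sign.*

*(ii) Let $X_0\in\operatorname{int}\mathcal C(A)$. If $X'\in\mathcal R(S)$ is close to $0$, $X\in\mathcal R(S)$ is close to $X_0$, and $\varepsilon\ge0$ is small, then $A+X'+i\varepsilon X$ is stable. It is strictly stable if $\varepsilon>0$.*

*(iii) Let $R$ be a real connected weight on a set containing $S$, with $\langle AR\rangle=0$. For every $X\in\mathcal C(A)\setminus\mathbb RA$, the number $\langle XR\rangle$ is non-zero and has the common sign of the derivatives $\partial_vZ_{AR}(0)$.*

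The proof is given in the appendix. The real zeros of $Z_A$ form a non-empty set that is compact modulo $2\pi$. Hence $\mathcal C(A)$ is a closed convex cone, and its interior is given by strict inequality. It contains $\mathbb RA$. It has $DA$ in its interior and does not contain $-DA$.

Now let $\tau\in\mathbb R$ and let $A\in\mathcal N$ be a real fixed point of $\Phi_\tau$. Choose real representatives $A_s$. Then $\Psi_s(\tau,A)=c_sA_s$ with real $c_s\ne0$. Identify

$$\mathcal X=\bigoplus_s\mathcal R(S_s)/\mathbb RA_s$$

with a sum of complements of the lines $\mathbb RA_s$. We use $A+X$, with $X$ in the complexification of $\mathcal X$, as a chart near $A$. In this chart $\Phi$ becomes a holomorphic map $F(\zeta,X)$ that is real for real arguments, with $F(\tau,0)=0$. Let $\mathcal L=\partial_XF(\tau,0)$, and let $\mathcal C\subset\mathcal X$ be the product of the cones $\mathcal C(A_s)/\mathbb RA_s$.

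**Lemma 4.4 (Perron–Frobenius).** *The spectral radius $\lambda$ of $\mathcal L$ is an algebraically simple eigenvalue, and all other eigenvalues have smaller modulus. It has a right eigenvector $b\in\operatorname{int}\mathcal C$ and a left eigenvector $\ell$ that is positive on $\mathcal C\setminus\{0\}$. Moreover $\ell(\partial_\zeta F(\tau,0))>0$.*

**Proof.** We claim that $\mathcal L^k(\mathcal C\setminus\{0\})\subset\operatorname{int}\mathcal C$ for $k\ge n$. Let $X\in\mathcal C\setminus\{0\}$ and $s\in\mathcal G$, and let $\theta$ be a real zero of $Z_{A_s}$. Let $Q$ be the product of all factors in (4.3) and of the weight $e^{-i\theta\cdot\sigma}$ on $S_s$. Then $Q$ is real and connected, and $\langle Q\rangle=0$.

For a leaf $g$, let $R_g$ be the product of all factors of $Q$ other than $A_g$. It is real and connected. It is defined on a set containing $S_g$. Indeed, a vertex of $S_g$ lies in some $g'Y$ with $g'\notin\Gamma_g$, and $g'\in\Gamma_s$ by (P2). So the vertex lies in $U_{s,k}$ or in $S_{g''}$ for another leaf $g''$.

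Since (4.3) is multilinear in the leaves, we have

$$\frac{Z_{(\mathcal L^kX)_s}(\theta)}{Z_{DA_s}(\theta)}=\frac{\sum_g\langle X_gR_g\rangle}{\sum_{v\in S_s}\partial_vZ_Q(0)} .$$

By Lemma 4.3(iii), each term in the numerator is zero or has the sign of the denominator. By (P3), at least one term is non-zero. This proves the claim.

The claim also shows that $\mathcal C$ contains no line, since otherwise $0\in\operatorname{int}\mathcal C$. The Perron–Frobenius theorem for maps that send a proper cone, minus the origin, into its interior [6, Chapter 1] now applies to $\mathcal L^n$ and $\mathcal L^{n+1}$. It gives the spectral statements.

Finally, take $k=1$ and define $Q$ as above. The corresponding ratio for $(\partial_\zeta F)_s$ is

$$\sum_{v\in sW}\partial_vZ_Q(0)\Big/\sum_{v\in S_s}\partial_vZ_Q(0).$$

It is positive by Lemma 4.3(i). Hence $\partial_\zeta F(\tau,0)\in\operatorname{int}\mathcal C$. ∎

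The next lemma is the place where the branching is essential.

**Lemma 4.5 (No poles).** *If $\lambda\le1$, then $\mathcal Z(\tau,A)\ne0$. In that case $i\mathfrak m_w$ is real for real $(\zeta,X)$ near $(\tau,0)$, and its derivative at $(\tau,0)$ in the direction $b$ is positive.*

**Proof.** Suppose that $\mathcal Z(\tau,A)=0$. Put

$$x_s=\Big\langle b_sK_\tau\prod_{t\ne s}A_t\Big\rangle,\qquad y_s=\langle b_s\cdot sA_{s^{-1}}\rangle .$$

By Lemma 4.3(iii), applied to the weight $K_\tau\prod_tA_t$, the numbers $x_s$ are non-zero and have a common sign. By (2.2), $x_s=c_{s^{-1}}y_s$ and $\langle A_s\cdot sA_{s^{-1}}\rangle=0$. Now differentiate (2.2) in the variables $A_t$, $t\ne s$, in the directions $b_t$. Since $\mathcal Lb=\lambda b$, we obtain

$$\sum_{t\ne s}x_t=c_{s^{-1}}\lambda\,\langle A_s\cdot sb_{s^{-1}}\rangle=c_{s^{-1}}\lambda\,y_{s^{-1}} .$$

Divide by $x_s$ and multiply over $s\in\mathcal G$. The factors $y_{s^{-1}}/y_s$ cancel. The inequality between arithmetic and geometric means gives

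$$\lambda^{2r}=\prod_s\sum_{t\ne s}\frac{x_t}{x_s}\ge(2r-1)^{2r}.$$

This contradicts $\lambda\le1$.

For the second statement, consider the marginal of $K_\zeta\prod_s(A_s+X_s)$ on $\{w\}$. Its function $Z(\theta)$ equals $\mathcal Z\cdot(\cos\theta-i\mathfrak m_w\sin\theta)$, and it is real for real arguments. Hence $i\mathfrak m_w=\cot\theta_*$, where $\theta_*$ is a real zero of $Z$. Apply Lemma 4.3(iii) to each factor $A_s$ of the weight $e^{-i\theta_*\sigma_w}K_\tau\prod_tA_t$. It shows that $\partial_bZ$ and $\partial_\theta Z$ are non-zero and have the same sign at $\theta_*$. Thus $\partial_b\theta_*<0$ and $\partial_b\cot\theta_*>0$. ∎

We now turn to fixed points that are not real.

**Lemma 4.6 (Bulk stability).** *Let $\tau\in\mathbb R$, and let $A\in\mathcal D$ be a fixed point of $\Phi_\tau$. Then $1$ is not an eigenvalue of the derivative of $\Phi_\tau$ at $A$.*

**Proof.** The fixed points of $\Phi_\tau$ in $\mathcal D$ form an analytic subset of $\mathcal D$. At each of them the derivative has spectral radius at most one, by Cauchy's estimates for the bounded iterates.

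Suppose that this set has an irreducible component $M$ of positive dimension. Its closure lies in $\mathcal N$. By (4.4), the points of $\overline M\setminus M$ are real fixed points, and by continuity they have $\lambda\le1$. By Lemma 4.5 and (4.2), the function $\operatorname{Re}\mathfrak m_w(\tau,\cdot)$ is continuous on $\overline M$, zero on $\overline M\setminus M$, and positive on $M$. It attains its maximum in $M$, so it is constant on $M$ by the maximum principle. Then $M=\overline M$ is compact. This is impossible for an analytic set of positive dimension in affine space.

Hence $A$ is an isolated zero of $\mathrm{id}-\Phi_\tau$. If $1$ were an eigenvalue, this zero would have multiplicity at least two. For $\zeta\in\mathbb H$ near $\tau$, the map $\mathrm{id}-\Phi_\zeta$ would then have at least two zeros in $\mathcal D$, counted with multiplicity. By Proposition 2.1 it has only one, and that zero is simple. ∎

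### 4.3 Singularities

**Proof of Theorem 2.2.** Fix $\tau\in\mathbb R$. By compactness of $\mathcal N$ there are $\zeta_j\in\mathbb H$ with $\zeta_j\to\tau$ and $A(\zeta_j)\to A\in\mathcal N$. The limit is a fixed point of $\Phi_\tau$, and the derivative there has spectral radius at most one. By (4.4) there are three cases. In each of them we describe $A(\zeta)$ for all $\zeta\in\mathbb H$ near $\tau$. The continuous extension follows from this description. The non-vanishing of $\mathcal Z$ then follows from (4.2) and Lemma 4.5.

*Case (a): $A\in\mathcal D$.* By Lemma 4.6 and the implicit function theorem, $A$ continues to a fixed point in $\mathcal D$ that is holomorphic in $\zeta$ and $\beta$. By uniqueness it equals $A(\zeta)$ for $\zeta\in\mathbb H$. With (4.2), this gives (a) and its openness.

*Case (b): $A$ is real and $\lambda<1$.* For parameters near $(\beta,\tau)$, the map $F$ is a contraction of a fixed small ball around $0$ in a suitable norm. Its fixed point is holomorphic in the parameters, and real when they are real. The ball contains points of $\mathcal D$, because $A$ is a limit of such points. For $\zeta\in\mathbb H$ their orbits converge to $A(\zeta)$. So the fixed point equals $A(\zeta)$. With Lemma 4.5, this gives (b) and its openness.

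*Case (c): $A$ is real and $\lambda=1$.* Normalize $\ell(b)=1$. Write $\zeta=\tau+\omega$ and $X=ub+X^\perp$ with $\ell(X^\perp)=0$. We solve $F(\zeta,X)=X$ for $(\omega,X^\perp)$ in terms of $u$. The derivative of $F-X$ with respect to $(\omega,X^\perp)$ is invertible, since $\mathcal L-1$ is invertible on $\ker\ell$ and $\ell(\partial_\zeta F)>0$. The derivative with respect to $u$ vanishes. Hence all solutions near $(\tau,0)$ lie on one holomorphic curve

$$\omega=\psi(u)=O(u^2),\qquad X=X(u)=ub+O(u^2),\tag{4.5}$$

which is real for real $u$. The curve contains the points $(\zeta_j,A(\zeta_j))$ for large $j$, so $\psi\not\equiv0$. Write $\psi(u)=\gamma u^p(1+O(u))$ with real $\gamma\ne0$ and $p\ge2$.

As $u\to0$ we have $\operatorname{Im}X(u)=(\operatorname{Im}u)(b+o(1))$. By Lemma 4.3(ii), the tuple $A+X(u)$ is strictly stable for every small $u\in\mathbb H$. Distinct values of $u$ give distinct tuples. Uniqueness in Proposition 2.1 therefore implies that, for small $\omega\in\mathbb H$, the equation $\psi(u)=\omega$ has at most one small root in $\mathbb H$.

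This equation has no real roots, so the number of small roots in $\mathbb H$ does not depend on $\omega$. Taking $\omega=i\varepsilon$ and $\varepsilon\downarrow0$ shows that it equals the number of solutions of $u^p=i\operatorname{sgn}\gamma$ in $\mathbb H$. These $p$ solutions are equally spaced on the unit circle, and none of them is real.

- If $p\ge4$, at least two of them lie in $\mathbb H$.
- If $p=3$ and $\gamma>0$, both $e^{i\pi/6}$ and $e^{5i\pi/6}$ lie in $\mathbb H$.
- In the remaining cases exactly one lies in $\mathbb H$.

Thus $p=2$, or $p=3$ and $\gamma<0$. In both cases $A(\tau+\omega)$ is the tuple $A+X(u(\omega))$. Put

$$f_w(u)=i\,\mathfrak m_w\big(\tau+\psi(u),A+X(u)\big).$$

By Lemma 4.5 and (4.5), this function is holomorphic near $0$, real on the real axis, and satisfies $f_w'(0)>0$. This proves (c). ∎

## 5 Cayley graphs

**Proof of Corollary 2.6.** Here $q=1$. If $\rho(\tau)=0$ for some $\tau\in(0,\pi)$, then by Theorem 2.4 the density vanishes on $[0,\tau]$ or on $[\tau,\pi]$. Since $\rho$ is even, its zero set is either empty or an interval $[-\tau_e,\tau_e]$ with $0\le\tau_e<\pi/2$. For $\beta>\beta_c$ we have $\rho(0)>0$, which gives (i). Corollary 2.5 gives (ii).

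For (iii) we repeat Case (c) at $(\beta_c,0)$, with $\beta$ as an additional parameter. The weights $A_s(0)$ are non-negative and are multiples of real weights. Hence they are invariant under the spin flip $(\iota A)(\sigma)=A(-\sigma)$. We use the $\iota$-invariant complements $\{X:\langle X\rangle=0\}$. Then $F(-\zeta,\iota X)=\iota F(\zeta,X)$, and $\iota$ maps $\mathcal C$ to $-\mathcal C$. It follows that $\ell\circ\iota=-\ell$, so $\psi$ is odd in $u$:

$$\psi(u,\beta)=\alpha(\beta)u+\gamma(\beta)u^3+O(u^5),\qquad\alpha(\beta_c)=0,\quad\gamma(\beta_c)<0 .$$

Here $\alpha$ and $\gamma$ are real analytic. For $\beta$ near $\beta_c$ and small $\omega\in\mathbb H$, exactly one of the three small roots of $\psi=\omega$ lies in $\mathbb H$, by continuity from $\beta_c$. As before, this root gives the solution of the cavity equation, and $\operatorname{Re}m$ is comparable to its imaginary part. So for small real $\tau$ we have $\rho(\tau)>0$ exactly when $\psi(\cdot,\beta)=\tau$ has a small non-real root.

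At $\tau=0$ the non-zero roots satisfy $u^2=(1+o(1))\,\alpha/|\gamma|$. For $\beta>\beta_c$ this forces $\alpha<0$, and $m^*$ is comparable to $|\alpha|^{1/2}$. On a transitive graph with invariant couplings one has the mean-field bound [12, Theorem 2.1]

$$m^*(\beta)\ge(1-\beta_c^2/\beta^2)^{1/2},\qquad\beta>\beta_c .$$

Hence $\alpha'(\beta_c)<0$, and $\alpha>0$ slightly below $\beta_c$. There, all three roots are real exactly when $|\tau|$ does not exceed the local maximum of $\psi$. This gives

$$\tau_e=\Big(\frac2{3\sqrt3}+o(1)\Big)\,\alpha^{3/2}|\gamma|^{-1/2},$$

which is the stated asymptotics.

Now let $\beta<\beta_c$ be arbitrary. Choose $\beta'\in(\beta,\beta_c)$ with $\tau_e(\beta')>0$. At $\beta'$ we have $m=O(h)$ as $h\downarrow0$. By Griffiths' inequality the same holds at $\beta$. At a cusp, (3.1) would make $m$ comparable to $h^{1/3}$. So $\tau=0$ is a gap point and $\tau_e>0$. By Theorem 2.3, the points $\pm\tau_e$ are edges. Finally, $\tau_e$ is continuous in $\beta$ because types (a) and (b) are open conditions. ∎

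## A Appendix

**Proof of Lemma 4.2.** (i) A marginal is obtained by setting some variables of $\widehat A$ equal to $1$, and a marginal of a real weight is real. It therefore suffices to treat the case $S=U$ in (4.1).

For the first statement we allow the graph to be disconnected. We show by induction on $|U|$ that $\widehat A(x)\ne0$ if $x\in\overline{\mathbb D}{}^U$ and every component contains a vertex $v$ with $|x_v|<1$. For $U=\emptyset$ this is trivial.

Suppose that $\widehat A(x)=0$ and $|x_v|<1$. As a function of $x_v$ alone, $\widehat A$ is stable or zero. So it is zero, and we may take $x_v=0$. This freezes $\sigma_v$ to $+1$. The result is a weight of the same form on $U\setminus\{v\}$, with the variable of each neighbour $v'$ multiplied by $e^{-2J'_{vv'}}<1$. Every new component contains such a neighbour or is an old component. This contradicts the induction hypothesis.

For the second statement, note that a real weight satisfies $Z_A(\theta+\pi e_v)=-Z_A(\theta)$. So $Z_A$ has real zeros, and $A$ is not strictly stable. Conversely, suppose that $\widehat A(x)=0$ for some $x\in\mathbb T^U$. We must show that $A$ is a multiple of a real weight.

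Take an edge, label its ends $1,2$, and fix the other variables at their values in $x$. If the factor of this edge is omitted, the polynomial in $x_1,x_2$ is a multiple of a stable polynomial $1+b_1x_1+b_2x_2+dx_1x_2$. The multiple is non-zero by the first statement. With the edge, it is a multiple of

$$P=1+\kappa b_1x_1+\kappa b_2x_2+dx_1x_2,\qquad\kappa=e^{-2J'_{12}}<1 .$$

Stability gives $|b_1+dx_2|\le|1+b_2x_2|$ for all $x_2\in\mathbb T$. This is equivalent to

$$2|\bar b_1d-b_2|\le1+|b_2|^2-|b_1|^2-|d|^2 .$$

Adding the same inequality with the indices exchanged, we get

$$\Delta:=|\bar b_1d-b_2|+|\bar b_2d-b_1|\le1-|d|^2 .$$

At the zero of $P$ on the torus we have $|\kappa b_1+dx_2|=|1+\kappa b_2x_2|$, and likewise with the indices exchanged. Squaring and adding gives $1-|d|^2\le\kappa\Delta$. Hence $|d|=1$ and $\Delta=0$. It follows that $|\kappa b_2+dx_1|=|1+\kappa b_1x_1|\ne0$ for all $x_1\in\mathbb T$. So for every $x_1\in\mathbb T$ there is $x_2\in\mathbb T$ with $P=0$.

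Thus we can move one coordinate of a zero to any point of $\mathbb T$, at the cost of changing one neighbouring coordinate. Root a spanning tree at a vertex $v$ and work from the leaves to the root. This shows that $\widehat A$ has a zero with $x_v\in\mathbb T$ and with all other coordinates prescribed arbitrarily in $\mathbb T$.

Therefore, for real values of the other variables, $Z_A$ is a multiple of $\sin(\theta_v-\theta_*)$ with real $\theta_*$. This holds for every $v$. So $\arg Z_A$ is constant on any real ball where $Z_A\ne0$. By analyticity, a multiple of $Z_A$ is real on $\mathbb R^U$. (This last step is as in the proof of [22, Theorem 3].)

(ii) Strict stability is an open condition. A strictly stable weight therefore remains stable after division by sufficiently weak edge factors on the complete graph, so it is connected. The statement on marginals holds by definition. For a product, take representations (4.1) with disjoint auxiliary vertices. The union of the two graphs is connected, and the product of the two stable weights is stable.

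If $A_1$ is strictly stable, write $\widehat A_1(x)=\widehat{A_1'}(\varepsilon x)$ with $A_1'$ strictly stable and $\varepsilon<1$. The polynomial of $A_1A_2$ is that of $A_1'A_2$ with some variables multiplied by $\varepsilon$. By (i) it has no zero in the closed polydisc.

(iii) The stable weights $B$ with $B(+,\dots,+)=1$ form a compact set. By (i), the weight (4.1) does not vanish at the all-plus configuration. Its normalization is thus a continuous function of $B$. ∎

**Proof of Lemma 4.3.** (i) The polynomial $\widehat A$ is affine in $x_v$. By Lemma 4.2(i) it does not vanish when $x_v=0$ and the other variables lie in $\mathbb T$. Hence $\partial_vZ_A\ne0$ at every real zero. Suppose that $\partial_vZ_A$ and $\partial_{v'}Z_A$ had opposite signs at such a zero. Move $\theta_v$ by $i\varepsilon$ and solve $Z_A=0$ for $\theta_{v'}$. For small $\varepsilon>0$ this gives a zero with $\operatorname{Im}\theta_v>0$ and $\operatorname{Im}\theta_{v'}>0$, contrary to Lemma 4.2(i).

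(ii) If the statement fails, there are weights $A_j=A+X_j'+i\varepsilon_jX_j$ with $X_j'\to0$, $X_j\to X_0$, $\varepsilon_j\to0$, and zeros $x_j\in\overline{\mathbb D}{}^S$ of $\widehat A_j$, such that $\varepsilon_j>0$ or $x_j\notin\mathbb T^S$. By Lemma 4.2(i), along a subsequence $x_j=e^{2i(\theta_j+i\eta_j)}$, where $\theta_j$ tends to a real zero $\theta$ of $Z_A$, and $\eta_j\to0$ has non-negative entries. Taking imaginary parts,

$$0=\operatorname{Im}Z_{A_j}(\theta_j+i\eta_j)=\nabla Z_A(\theta)\cdot\eta_j+\varepsilon_jZ_{X_0}(\theta)+o(|\eta_j|+\varepsilon_j).$$

The entries of $\nabla Z_A(\theta)$ and the number $Z_{X_0}(\theta)$ are non-zero and have a common sign. Since $(\eta_j,\varepsilon_j)\ne0$, this is impossible for large $j$. (For $\varepsilon=0$, compare [22, Proposition 5].)

(iii) We may replace $R$ by its marginal on $S$. By (i), the number $\langle(DA)R\rangle=\sum_{v\in S}\partial_vZ_{AR}(0)$ is non-zero and has the common sign in question. Replacing $R$ by $-R$ if necessary, assume that it is positive.

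Let $R'$ be a real weight close to $R$ in the hyperplane $\{\langle AR'\rangle=0\}$. It is stable by (ii) applied to $R$, and $\langle(DA)R'\rangle>0$. For $X\in\operatorname{int}\mathcal C(A)$ and small $\varepsilon>0$, the weight $A+i\varepsilon X$ is strictly stable by (ii). Its product with $R'$ is then strictly stable, since both weights live on $S$ [22, Proposition 2]. Hence

$$i\varepsilon\langle XR'\rangle=\langle(A+i\varepsilon X)R'\rangle\ne0 .$$

The real linear function $X\mapsto\langle XR'\rangle$ thus has no zero on the convex set $\operatorname{int}\mathcal C(A)$, and it is positive at $DA$. So it is non-negative on $\mathcal C(A)$.

Suppose now that $X\in\mathcal C(A)$ and $\langle XR\rangle=0$. Then the linear function $R'\mapsto\langle XR'\rangle$ has a local minimum at $R$ on the hyperplane, so it vanishes on the hyperplane. The pairing $\langle XR'\rangle$ is non-degenerate on $\mathcal R(S)$. Therefore $X\in\mathbb RA$. ∎
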